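\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\exists}
\newcommand{\A}{\forall}
\newcommand{\cc}[1]{\textup{\textsc{#1}}}
\newcommand{\Sat}{\cc{Sat}}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cur}{cur}
\DeclareMathOperator{\nxt}{nxt}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Left}{Left}
\DeclareMathOperator{\Right}{Right}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{frontmatter}

\title{Complexity of Universality and Satisfiability\\ for All Prefix Classes of First-Order Logic on Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

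\begin{abstract}
A first-order sentence on words is universal if it holds in every word, and satisfiable if it holds in some word. Both problems are non-elementary, and the usual translation to automata spends one exponential on each quantifier alternation. We determine their exact complexity for every class of quantifier prefixes. Unless the class is the whole logic, satisfiability is complete for NP, $\Sigma_2^p$, \cc{PSpace}, \cc{ExpTime}, or $h$-\cc{ExpSpace}, where $h$ is read off from an explicit list of subsequences. The number of alternations does not determine $h$, and the usual translation can be wrong by a factor of two in the height of its tower. In particular, satisfiability for quantifier rank $r\ge3$ is $\lfloor (r-1)/2\rfloor$-\cc{ExpSpace}-complete. We then turn to the sentences $\Sigma_k$, $k\ge2$, which define the half levels of the Straubing-Th\'erien hierarchy from partially ordered NFAs upwards. Their universality, inclusion, and equivalence problems are $k$-\cc{ExpSpace}-complete for arbitrary alphabets and $(k-1)$-\cc{ExpSpace}-complete for every fixed non-unary alphabet, with a single exception: for $k=2$ and two letters they are co\cc{NExpTime}-complete.
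\end{abstract}

\end{frontmatter}

\section{Introduction}

Universality, the question whether a description covers all words, is the basic source of hardness for inclusion and equivalence of regular languages. Its complexity depends on the form of the description. It is \cc{PSpace}-complete for nondeterministic finite automata (NFAs)~\cite{MS72} and non-elementary for first-order sentences~\cite{Sto74}. Kr\"otzsch, Masopust, and Thomazo~\cite{KMT17} asked whether it becomes easier low in the Straubing-Th\'erien hierarchy. They studied partially ordered NFAs (poNFAs), which recognize level $\frac32$~\cite{STV01}, and proved that universality stays \cc{PSpace}-complete over two letters. For a restricted form of poNFAs, they found that the complexity depends on whether the alphabet is fixed; see also~\cite{MK21}. They proposed the rest of the hierarchy as a field for further work.

In this paper, we study universality throughout the hierarchy. Its higher levels are usually described in logic: level $k-\frac12$ consists of the languages defined by $\Sigma_k$ sentences, which have $k$ blocks of quantifiers starting with an existential one~\cite{Tho82,PP86}. The hierarchy is thus a coarse division of first-order logic by quantifier prefix, and we ask for the complexity of \emph{every} class of prefixes. Over arbitrary structures, this question is known as the classical decision problem~\cite{BGG97}. As is customary there, we state the classification for satisfiability. Universality is the complement of satisfiability for the dual prefixes.

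An upper bound is easy to get, since each block of quantifiers can be removed by one subset construction. The lower bounds of Stockmeyer and his successors~\cite{Sto74,Rei02,FG04} show that the resulting tower of exponentials cannot be avoided, and the number of alternations is the accepted explanation of its height~\cite{PZ19}. Exact bounds are known for fragments of a different kind, such as two-variable logic~\cite{EVW02,WI09} and the one-dimensional fragment~\cite{KK21}. Prefix classes have been classified for the expressive power of existential second-order logic on words~\cite{EGG00}, and quantifier blocks have been used to bound the cost of model checking on graphs~\cite{LPSXZ26}. We are not aware of an earlier classification of first-order prefix classes on words.

We give this classification (Theorem~\ref{thmPrefix}); Table~\ref{tabPrefix} shows some of its cases. Counting alternations turns out to be misleading. The prefix $\A\E\A\E$, with three alternations, is \cc{ExpSpace}-complete, whereas $\A\A\A\A\E\E$, with one, is 2-\cc{ExpSpace}-complete. In a strictly alternating prefix, \emph{two} alternations cost only one exponential. For the same reason, the tower for sentences of quantifier rank $r$ has height about $r/2$ rather than $r$ (Theorem~\ref{thmRank}).

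\begin{table}[h]
\centering
\begin{tabular}{ll}
Prefix classes & Satisfiability is complete for\\\hline
$\E\A^*$, and $\E^*\A^k$ for fixed $k$ & NP\\
$\E\E\A^*$, \ $\E^*\A^*$ & $\Sigma_2^p$\\
$\A\E$, \ $\E^*\A\E$ & \cc{PSpace}\\
$\A\E\E$, \ $\E^*\A\E^*$ & \cc{ExpTime}\\
$\A\A\E$, \ $\A\E\A$, \ $\A\E\A\E$, \ $\A^*\E$, \ $\A\A\A\E^*$, \ $\A\E^*\A$ & \cc{ExpSpace}\\
$\A\A\A\A\E\E$, \ $\A\A\A\E\A$, \ $\A\E\A\E\A$ & 2-\cc{ExpSpace}\\
$(\A\E)^{h+1}$ for $h\ge1$, \ and $\Pi_h$ for $h\ge2$ & $h$-\cc{ExpSpace}
\end{tabular}
\caption{Some cases of Theorem~\ref{thmPrefix} (any number of unary predicates)}\label{tabPrefix}
\end{table}

The upper bounds have two ingredients. First, one exponential pays for a block of quantifiers together with the next quantifier, of either kind. The construction is that of a bimachine~\cite{Sch61}; a direct single-exponential construction for universal quantification was given by Boigelot et al.~\cite{BFV23}. We need that it yields small NFAs for a formula \emph{and} for its negation, so that the saving can be repeated. Second, the order of a word makes the three quantifiers around the innermost block unusually cheap. The lower bounds use Stockmeyer's nested counters, in a form close to~\cite{FG04,GS05}. The difficulty is to fit the entire reduction into each minimal prefix that the upper bounds leave open.

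Finally, we return to explicitly given alphabets and to the levels of the hierarchy. We show that the dependence on the alphabet observed in~\cite{KMT17} recurs on every half level from $\frac32$ on, and that on level $\frac32$ two letters also differ from three. These results are collected in Table~\ref{tabLevels}.

\begin{table}[h]
\centering
\begin{tabular}{llll}
 & Two letters & Fixed alphabet, $\ge3$ letters & Arbitrary alphabet\\\hline
poNFA~\cite{KMT17} & \cc{PSpace} & \cc{PSpace} & \cc{PSpace}\\
$\Sigma_2$ & co\cc{NExpTime} & \cc{ExpSpace} & 2-\cc{ExpSpace}\\
$\Sigma_k$, $k\ge3$ & $(k-1)$-\cc{ExpSpace} & $(k-1)$-\cc{ExpSpace} & $k$-\cc{ExpSpace}
\end{tabular}
\caption{Universality, inclusion, and equivalence are complete for the given classes (Theorem~\ref{thmLevels})}\label{tabLevels}
\end{table}

\section{Preliminaries and Definitions}

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The class $h$-\cc{ExpSpace} consists of the problems decidable in space $\exp_h(\poly(n))$. Hardness refers to polynomial-time many-one reductions.

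Formulas are built from atoms $x\le y$ and $P(x)$; the relations $<$ and $=$ are abbreviations. They are evaluated in nonempty finite words. Until Section~\ref{secLevels}, a formula may use any number of unary predicates $P$, and the \emph{label} of a position is the set of predicates that hold there. Labels can hold numbers in binary, and quantifier-free formulas of polynomial size can compare and increment such numbers.

A \emph{prefix} is a word over $\{\E,\A\}$. Its \emph{dual} $\overline\pi$ exchanges the two symbols. A \emph{block} is a word in $\E^*\cup\A^*$. We write $u\preccurlyeq v$ if $u$ is a subsequence of $v$. A prenex formula \emph{has prefix} $\pi$ if its sequence of quantifiers is a subsequence of $\pi$; we add dummy quantifiers whenever this is convenient. For a set $X$ of prefixes, $\Sat(X)$ is the satisfiability problem for sentences with a prefix in $X$. The classes $\Sigma_k$ and $\Pi_k$ consist of the prenex formulas with $k$ alternating blocks, starting with $\E$ and $\A$, respectively. The \emph{quantifier rank} of an arbitrary formula is the nesting depth of its quantifiers.

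An NFA is \emph{partially ordered} if its only cycles are self-loops. Its \emph{depth} is the largest number of transitions other than self-loops on a path. Let $\sub_n(u)$ be the set of subsequences of $u$ of length at most $n$. The set $\sub_n(uv)$ can be computed from $\sub_n(u)$ and $\sub_n(v)$.

\begin{lemma}[\cite{MT15}, see also \cite{KMT17}]\label{lemChain}
If $a_1,\dots,a_\ell\in\Sigma$ and $\sub_n(\eps)\subsetneq\sub_n(a_1)\subsetneq\dots\subsetneq\sub_n(a_1\cdots a_\ell)$, then $\ell<\binom{n+|\Sigma|}{n}$.
\end{lemma}

A \emph{tiling instance} consists of a finite set of tiles, two binary relations $H$ and $V$ on tiles, a number $m\ge1$ in unary, and \emph{border conditions}. The latter prescribe the upper left tile and a set of permitted tiles for each of the four borders. A \emph{tiling} is a nonempty rectangle of tiles that obeys the border conditions and in which horizontal neighbors are in $H$ and vertical neighbors are in $V$.

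\begin{lemma}[\cite{vEB97,Sch19}]\label{lemTiling}
For $h\ge1$, the existence of a tiling of width $\exp_h(m)$ is $h$-\cc{ExpSpace}-complete. The existence of a tiling of size $2^m\times2^m$ is \cc{NExpTime}-complete.
\end{lemma}

\section{Prefix Classes and Their Height}\label{secHeight}

In this section, we define the number that governs the complexity of a prefix and state the classification.

\begin{definition}
Let $K_1=\{\E\A,\ \A\E\}$. Let $K_2$ consist of the four prefixes
\[
\E\A\A\E,\qquad \E\A\E\A,\qquad \E\E\A\E,\qquad \E\E\E\A\A
\]
and their duals, and let $K_{h+1}=K_1\cdot K_h$ for $h\ge2$. The \emph{height} of a prefix $\pi$ is the largest $h$ such that $\A\kappa\preccurlyeq\pi$ for some $\kappa\in K_h$, and it is $0$ if there is no such $h$. The height of a set of prefixes is the supremum of the heights of its members.
\end{definition}

Each $K_h$ is closed under duality, and each of its members contains a member of $K_j$, for every $j\le h$, as a subsequence. The shortest members of $K_h$ have length $2h$, and all members have at least $h-1$ alternations. The prefixes of height $0$ are those in $\E^*\A^*\cup\E^*\A\E^*$.

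\begin{theorem}\label{thmPrefix}
Let $X$ be a set of prefixes that is closed under subsequences and contains a nonempty prefix. Let $h$ be its height.
\begin{enumerate}[(a)]
\item If $1\le h<\infty$, then $\Sat(X)$ is $h$-\cc{ExpSpace}-complete.
\item If $h=0$, then $\Sat(X)$ is \cc{ExpTime}-complete if $\A\E\E\in X$; otherwise \cc{PSpace}-complete if $\A\E\in X$; otherwise $\Sigma_2^p$-complete if $\E\E\A^*\subseteq X$; and otherwise \textup{NP}-complete.
\end{enumerate}
\end{theorem}

If $h=\infty$, then the number of alternations in $X$ is unbounded. Hence $X$ contains all prefixes, and $\Sat(X)$ is non-elementary~\cite{Sto74}.

\begin{theorem}\label{thmRank}
For every $r\ge3$, satisfiability for sentences of quantifier rank at most $r$ is $\lfloor(r-1)/2\rfloor$-\cc{ExpSpace}-complete.
\end{theorem}

The upper bounds of Theorems~\ref{thmPrefix}(a) and~\ref{thmRank} are proved in Section~\ref{secUpper}, and the lower bounds in Section~\ref{secLower}. Theorem~\ref{thmPrefix}(b) is proved in Section~\ref{secZero}. The following lemma explains why the upper and lower bounds meet.

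\begin{lemma}\label{lemFactor}
Let $h\ge1$. A prefix of height at most $h$ is a subsequence of a prefix $\E^p\rho_h\cdots\rho_2\rho_1$ in which
\begin{itemize}
\item each $\rho_i$ with $i\ge2$ is one quantifier followed by a block, and
\item $\rho_1$ is either a block between two quantifiers, or three quantifiers followed by a block.
\end{itemize}
\end{lemma}
\begin{proof}
After removing the leading existential quantifiers, we are left with $\eps$ or with $\A\sigma$, where $\sigma$ \emph{avoids} $K_{h+1}$, that is, has no subsequence in this set. We show by induction on $h$ that, for either quantifier $Q$ and every $\sigma$ that avoids $K_{h+1}$, the prefix $Q\sigma$ is a subsequence of some $\rho_h\cdots\rho_1$.

Let $h=1$. By duality, we may assume that $\sigma$ starts with $\E$. It has at most three blocks, since it avoids $\E\A\E\A$. If $\sigma=\E^a\A^b\E^c$ with $a,b,c\ge1$, then $b=1$ because of $\E\A\A\E$, and $a=1$ because of $\E\E\A\E$. If $\sigma=\E^a\A^b$, then $a\le2$ or $b\le1$ because of $\E\E\E\A\A$. In all cases, $Q\sigma$ is a subsequence of a suitable $\rho_1$.

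Let $h\ge2$, and let $\rho_h$ be $Q$ followed by the first maximal block of $\sigma$. If nothing remains, we are done. Otherwise $Q\sigma=\rho_hQ'\sigma'$. The last symbol of $\rho_h$ belongs to $\sigma$ and forms a member of $K_1$ with $Q'$. Hence $\sigma'$ avoids $K_h$, and the induction hypothesis applies to $Q'\sigma'$.
\end{proof}

\section{From Sentences to NFAs}\label{secUpper}

Let $n$ be the size of the input sentence. We may assume that $n$ bounds the number of predicates and variables, including dummy ones. Let $\mathcal P$ be the set of predicates. For a set $U$ of variables, a \emph{$U$-marked word} is a word over $2^{\mathcal P\cup U}$ in which each variable of $U$ is attached to exactly one position. An NFA \emph{implements} a formula $\theta(U)$ if it accepts a $U$-marked word exactly when the word satisfies $\theta$. Its behavior on other words is irrelevant.

For $j\ge1$, the formulas of a class have \emph{cost $j$} if each of them, and also its negation, is implemented by an NFA with $\exp_j(\poly(n))$ states. We require these NFAs to be effective: states are bit strings of length $\exp_{j-1}(\poly(n))$, and initial states, accepting states, and transitions are recognizable in space $\exp_{j-1}(\poly(n))$. All constructions below have this property, since they only enumerate objects that fit into this space. By Savitch's theorem, satisfiability for sentences of cost $h+1$ is in $h$-\cc{ExpSpace}.

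We use two standard facts. A Boolean combination of at most $n$ formulas of cost $j$ has cost $j$, by products and unions of automata. If $\theta$ is implemented with $N$ states, then $\E y_1\cdots\E y_k\,\theta$ is implemented with $2^kN$ states, by guessing the marks.

For a word $w$ over an alphabet $\Gamma$, let $w^i$ be the word over $\Gamma\times\{0,1\}$ that extends $w$ by the bit $1$ at position $i$ and by $0$ elsewhere.

\begin{lemma}\label{lemBimachine}
Let $\mathcal B_1,\dots,\mathcal B_l$ be NFAs over $\Gamma\times\{0,1\}$ with at most $N$ states each, and let $f$ be a Boolean function of $l$ arguments. Call a position $i$ of $w\in\Gamma^*$ \emph{good} if $f$ is true for the truth values of $w^i\in L(\mathcal B_1),\dots,w^i\in L(\mathcal B_l)$. The set of words with a good position, the set of words with only good positions, and the complements of both sets are accepted by NFAs with $2\cdot4^{lN}$ states.
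\end{lemma}
\begin{proof}
Take the disjoint union of the automata, and let $w=a_1\cdots a_s$. Let $S_i$ be the set of states reached from an initial state by $(a_1,0)\cdots(a_i,0)$. Let $R_i$ be the set of states from which $(a_{i+1},0)\cdots(a_s,0)$ is accepted. Then $S_0$ and $R_s$ are known, $S_i$ is determined by $S_{i-1}$ and $a_i$, and $R_{i-1}$ is determined by $a_i$ and $R_i$. An NFA can thus guess the pairs $(S_i,R_i)$ and verify them, and exactly one guess succeeds. The automaton $\mathcal B_t$ accepts $w^i$ if and only if it has a transition under $(a_i,1)$ from $S_{i-1}$ to $R_i$. So the NFA knows at each position whether that position is good. One more bit records whether a good position, or one that is not good, has been seen.
\end{proof}

\begin{corollary}\label{corStep}
If $\theta_1,\dots,\theta_l$ have cost $j$, then $Qx\,f(\E\bar y_1\theta_1,\dots,\E\bar y_l\theta_l)$ has cost $j+1$, for every quantifier $Q$, Boolean formula $f$, and tuples $\bar y_i$ of variables. In particular, putting one quantifier followed by a block in front of a formula raises its cost by at most one.
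\end{corollary}

A universal block is covered because $\A\bar y\,\theta$ is $\neg\E\bar y\,\neg\theta$. It remains to treat the two forms of the innermost factor $\rho_1$.

\begin{lemma}\label{lemOne}
If $\theta$ is quantifier-free, then $Qz\,\theta$ has cost $1$.
\end{lemma}
\begin{proof}
The NFA guesses the subsequence of the marked letters, which has polynomially many bits, and verifies it while reading. At each position, it then knows the truth value of every atom when $z$ is placed there.
\end{proof}

Let $\varphi$ be a Boolean combination of $\Sigma_1$ formulas. Lemma~\ref{lemOne} and Corollary~\ref{corStep} give $\varphi$ cost $2$. We now show that three further quantifiers are free of charge.

\begin{lemma}\label{lemThree}
Let $\theta(U)=Qx\,f(\E y\,\psi_1,\dots,\E y\,\psi_l)$, where $f$ is a Boolean formula, each $\psi_i$ is a Boolean combination of formulas $\E z\,\varphi$, and each such $\varphi$ is a Boolean combination of $\Sigma_1$ formulas. Then $\theta$ has cost $2$.
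\end{lemma}
\begin{proof}
Let $\Gamma=2^{\mathcal P\cup U}$ and $\Gamma'=2^{\mathcal P\cup U\cup\{x,y,z\}}$. The \emph{type} of a word $u$ over $\Gamma'$ is $[u]=\sub_n(u)$, and we write $[u][v]=[uv]$. Let $E$ be the number of words over $\Gamma'$ of length at most $n$. Then $2^n\le E\le2^{\poly(n)}$, and a type is a string of $E$ bits. A marked word satisfies a $\Sigma_1$ formula if and only if some subsequence of length at most $n$ that contains all marks does. Hence the type of a marked word determines the truth of every $\varphi$.

For $s\in\{x,y,z\}$, let $a^s$ be the letter $a$ with $s$ attached. For $u\in\Gamma^*$, let
\[
M_s(u)=\{[u'][a^s][u'']\mid u=u'au''\}.
\]
As the position of $a$ moves to the right, the set $[u']$ grows and the set $[u'']$ shrinks. So the pair $([u'],[u''])$ takes at most $2E+1$ values, and $|M_s(u)|\le(2E+1)|\Gamma|=\poly(E)$.

The \emph{profile} of a cut $w=uv$ consists of $[u]$, $[v]$, and the six sets $M_s(u)$, $M_s(v)$, given as sorted lists. It has $\poly(E)$ bits. We \emph{annotate} $w$ by writing on each position the profiles of the two cuts next to it. Since $M_s(ua)=M_s(u)[a]\cup\{[u][a^s]\}$, and symmetrically for $M_s(av)$, an NFA whose states are profiles can check that an annotation is correct.

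We claim that, on correctly annotated words, each $\psi=\psi_i$ is implemented by an NFA with only $\poly(E)$ states. Let $w=a_1a_2\cdots a_t$, and identify $x$ and $y$ with their positions. Assume that $x<y$. For $x\le i<y$, let $\lambda_i$ be the type of $a_1\cdots a_i$ with $x$ attached, and let $\mu_i$ be the type of $a_{i+1}\cdots a_t$ with $y$ attached. Both occur in the profile of the cut after position $i$, so the NFA only has to store two indices into lists. It guesses these indices and checks the equations
\[
\lambda_x=[a_1\cdots a_{x-1}][a_x^x],\qquad \mu_{y-1}=[a_y^y][a_{y+1}\cdots a_t],\qquad \lambda_i=\lambda_{i-1}[a_i],\qquad \mu_{i-1}=[a_i]\mu_i
\]
for $x<i<y$, which have a unique solution. The NFA can now find the type of the whole word for every placement of $z$. For $x<z<y$, the type is $\lambda_{z-1}[a_z^z]\mu_z$, which is available at position $z$. The types for $z<x$ form the set $M_z(a_1\cdots a_{x-1})[a_x^x]\mu_x$. This set and the type for $z=x$ are available at position $x$. Symmetrically, the types for $z\ge y$ are available at position $y$. With one bit for each subformula $\E z\,\varphi$, the NFA thus evaluates $\psi$. The case $y<x$ is symmetric, and if $x=y$, then all types are available at that position. This proves the claim.

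By guessing $y$, we implement each $\E y\,\psi_i$ on correctly annotated words with $\poly(E)$ states. Lemma~\ref{lemBimachine}, applied over the annotated alphabet, implements $\theta$ and $\neg\theta$ on these words with $2^{\poly(E)}$ states. The final NFAs guess the annotation, check it, and run these automata. They have $2^{\poly(E)}=\exp_2(\poly(n))$ states.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thmPrefix}(a) and~\ref{thmRank}]
Factor the prefix as in Lemma~\ref{lemFactor}. The subformula with prefix $\rho_1$ has cost $2$, either by Lemma~\ref{lemOne} and Corollary~\ref{corStep}, or by Lemma~\ref{lemThree}. By Corollary~\ref{corStep}, the subformula with prefix $\rho_h\cdots\rho_1$ has cost $h+1$. Guessing the marks of the leading existential variables gives an NFA with $\exp_{h+1}(\poly(n))$ states, whose emptiness is decidable in $h$-\cc{ExpSpace}.

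Formulas of rank at most $4$ are Boolean combinations of formulas as in Lemma~\ref{lemThree}, and hence have cost $2$. By Corollary~\ref{corStep} and induction, formulas of rank at most $2h+2$ have cost $h+1$.
\end{proof}

\section{Deciding Satisfiability for Positive Height}\label{secLower}

We show that $\Sat(\{\A\kappa\})$ is $h$-\cc{ExpSpace}-hard for every $\kappa\in K_h$. This completes the proof of Theorem~\ref{thmPrefix}(a). It also completes the proof of Theorem~\ref{thmRank}, since $\A\kappa$ can have length $2h+1$.

A reduction from tiling has to impose several conditions at once, but the conjunction of two sentences usually has a longer prefix than either of them. The problem is most severe for $\A\E\A$, where each position can demand only one other position. We treat this prefix separately.

\begin{lemma}\label{lemAEA}
$\Sat(\{\A\E\A\})$ is \cc{ExpSpace}-hard.
\end{lemma}
\begin{proof}
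We reduce from tilings of width $2^m$. A label consists of a column number less than $2^m$, a tile, a parity bit, and two flags, \emph{top} and \emph{bottom}. Given $x$ and $y$, the \emph{range} of $x$ consists of all positions after $x$ if $x$ is bottom, and of the positions strictly between $x$ and $y$ otherwise. Let $i$ be the column of $x$. The matrix of the sentence $\A x\E y\A z$ states the following.
\begin{enumerate}[(1)]
\item The tile of $x$ obeys the border conditions that apply to its column and flags. If $x$ is top, no $z<x$ is in column $i$. If $x$ is bottom, no $z>x$ is in column $i$, and $y$ is a top position of column $i+1\bmod2^m$.
\item If $x$ is not bottom, then $y>x$ is in column $i$ and has the opposite parity, the tiles of $x$ and $y$ are in $V$, and no $z$ in the range of $x$ is in column $i$.
\item For $i<2^m-1$: every $z$ of column $i+1$ in the range of $x$ has the same parity and bottom flag as $x$, and the tiles of $x$ and $z$ are in $H$. If $x$ is top, no $z<x$ is in column $i+1$.
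\item For $i>0$: if $x$ is not bottom, every $z$ of column $i-1$ in the range of $x$ has the opposite parity to $x$. If $x$ is top, every $z<x$ of column $i-1$ is top.
\end{enumerate}
A tiling, written row by row with the parity of the row number, is a model.

Conversely, consider any model. By (2), the last position of a nonempty column is bottom. By (1), the next column then has a top position. So all columns are nonempty, and in each of them exactly the first position is top and exactly the last is bottom. By (2), consecutive positions of a column have opposite parities and respect $V$.

Let $a_1<\dots<a_p$ and $b_1<\dots<b_q$ be columns $i$ and $i+1$. By (3) and (4), $b_1$ lies in the range of $a_1$. Since parities alternate, (3) allows at most one $b_s$ in the range of each $a_t$, and (4) allows at most one $a_t$ between $b_s$ and $b_{s+1}$. By induction, $b_s$ lies in the range of $a_s$ for all $s\le q$. The bottom flags give $p=q$, and (3) gives the horizontal constraints. Thus the columns form a tiling.
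\end{proof}

For the other prefixes, we distribute the conditions over different positions. A \emph{local condition} is a triple $(\alpha,\nu,\omega)$ of Boolean formulas. A word satisfies it if its first label satisfies $\alpha$, its last label satisfies $\omega$, and any two consecutive labels satisfy $\nu$. A prenex sentence $\A x\,\psi$ is \emph{anchored} if every order atom that contains $x$ has the form $x\le v$ for another variable $v$.

\begin{lemma}\label{lemConj}
Let $\pi$ start with $\A$ and contain $\A\A\E$ or $\A\E\E\A$ as a subsequence. From a local condition and anchored sentences $\varphi_1,\dots,\varphi_c$ with prefix $\pi$, one can compute in polynomial time a sentence with prefix $\pi$ that is satisfiable if and only if some word satisfies the local condition and all $\varphi_i$.
\end{lemma}
\begin{proof}
Add to the labels a \emph{stage} in $\{1,\dots,c\}$. Let $(\alpha,\nu,\omega)$ be a local condition whose models arise from those of the given one by replacing each label $a$ with $(a,1)\cdots(a,c)$. One more predicate divides the positions into \emph{checkers} and \emph{workers}. A \emph{twin} of a checker is a worker with the same label and stage.

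The new sentence has the form $\A x\,\chi$, where $\chi$ distinguishes whether $x$ is a checker or a worker of some stage $i$. This distinction is quantifier-free, so all cases can use the same quantified variables. The case of a checker will ensure the following, provided that a checker exists.
\begin{itemize}
\item[$(*)$] The checkers form a model of $(\alpha,\nu,\omega)$, and each checker is preceded by a twin with no checker in between.
\end{itemize}
If $\A\A\E\preccurlyeq\pi$, we require of a checker $x$ that for all $y$ there is $z$ such that:
\begin{itemize}
\item if $y=x$, then $z<x$, and either $z$ is a checker, or $\alpha(x)$ holds and $z$ is a twin of $x$;
\item if $y<x$ is a checker, then $z$ is a twin of $x$ and $y<z<x$;
\item if $y>x$ is a checker, then $\nu(x,y)$ holds, or $z$ is a checker and $x<z<y$;
\item if $y$ is a worker, then $\omega(x)$ holds, or $z$ is a checker and $z>x$.
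\end{itemize}
The first item provides a worker, so the last item does take effect. Hence $(*)$ follows.

If $\A\E\E\A\preccurlyeq\pi$, we require that there are $y$ and $y'$ such that the following holds for all $z$. The position $y<x$ is a twin of $x$, and $z$ is not a checker strictly between $y$ and $x$. The position $y'$ is a checker. If $y'>x$, then $\nu(x,y')$ holds and $z$ is not a checker strictly between $x$ and $y'$. If $y'\le x$, then $\alpha(y')$ and $\omega(x)$ hold, and $z$ is not a checker outside $[y',x]$. Again $(*)$ follows.

Let $\pi=\A\pi'$ and $\varphi_i=\A x\,\pi'\theta_i$, and let $C(v)$ say that $v$ is a checker of stage $c$. For a worker $x$ of stage $i$, we require
\[
\pi'\Bigl(\bigwedge_{v\text{ existential}}C(v)\ \wedge\ \Bigl(\bigwedge_{v\text{ universal}}C(v)\to\theta_i\Bigr)\Bigr),
\]
where $v$ ranges over the variables of $\pi'$. If some position satisfies $C$, this is $\pi'\theta_i$ with all quantifiers restricted to $C$. Otherwise it is false, since $\pi'$ contains $\E$.

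Every model of the new sentence therefore contains a checker and satisfies $(*)$. Its checkers of stage $c$ form a word $w$ that satisfies the given local condition. Let $p$ be a position of $w$, and let $x$ be the twin that $(*)$ provides for the stage-$i$ copy of $p$. Then $x$ has the label of $p$, and $x\le v$ is equivalent to $p\le v$ for all positions $v$ of $w$. Since $\varphi_i$ is anchored, the requirement for $x$ says that $\pi'\theta_i$ holds at $p$ in $w$. Thus $w$ satisfies all $\varphi_i$. Conversely, from such a word $w$ we obtain a model by replacing each position with $c$ checkers, each immediately preceded by a twin.
\end{proof}

\begin{lemma}\label{lemHard}
For every $h\ge1$ and $\kappa\in K_h$, the problem $\Sat(\{\A\kappa\})$ is $h$-\cc{ExpSpace}-hard.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemAEA}, we may assume that $\pi=\A\kappa$ is not $\A\E\A$. Then $\pi$ contains $\A\A\E$ or $\A\E\E\A$, as an inspection of $K_2$ shows, and Lemma~\ref{lemConj} applies. We reduce from tilings of width $\exp_h(m)$. Let $N_j=\exp_{j+1}(m)$.

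\emph{The encoding.} For each $j=0,\dots,h$, the word is cut into intervals called \emph{$j$-units}. The $0$-units are the positions. A $j$-unit with $j\ge1$ is a union of $(j-1)$-units, its \emph{children}. Every position has an \emph{address} less than $2^m$. Every $j$-unit with $j<h$ has two data items $\cur_j$ and $\nxt_j$, which are bits if $j<h-1$ and tiles if $j=h-1$. For a unit $B$ with children, $\cur(B)$ and $\nxt(B)$ are the sequences of the respective items of its children. The \emph{value} of a position is its address. The value of a $j$-unit $B$ with $1\le j<h$ is $\cur(B)$, read in binary with the least significant digit first.

The label of a position holds its address and the data items of all units that contain it. For each $j\ge1$, it also tells whether the position starts or ends its $j$-unit and whether this is the last $j$-unit of the word. Finally, it holds the \emph{color} $\col_j$, which is the number of earlier $j$-units modulo $3$. We require:
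\begin{description}
\item[(L1)] The labels are consistent with this description, and the addresses in each $1$-unit are $0,1,\dots,2^m-1$.
\item[(L2)] For $1\le j<h$ and each $j$-unit $B$, the sequence $\nxt(B)$ is the binary increment of $\cur(B)$, with overflow ignored. The unit $B$ is a first child if and only if $\cur(B)$ consists of zeros, and a last child if and only if it consists of ones.
\item[(L3)] The sequences $\cur(B)$ of the $h$-units, taken as rows, respect $H$ and the border conditions. Each child of an $h$-unit other than the last $h$-unit has $(\cur_{h-1},\nxt_{h-1})\in V$.
\item[(G$_j$)] Any two consecutive $j$-units $B,B'$ satisfy $\nxt(B)=\cur(B')$. Here $j=1,\dots,h$.
\end{description}
Conditions (L1)--(L3) can be checked from left to right by remembering the previous label and a constant number of bits for each $j$, such as a carry. We record these bits in the labels and obtain a local condition of polynomial size. From now on, all words satisfy it.

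Call a word \emph{$j$-regular} if, for all $1\le i\le j$, the children of every $i$-unit have the values $0,1,\dots,N_{i-1}-1$ in this order. By (L1), every word is $1$-regular. By (L2), a $j$-regular word with $j<h$ that satisfies (G$_j$) is $(j+1)$-regular. A word that satisfies all (G$_j$) therefore encodes a tiling of width $N_{h-1}=\exp_h(m)$, and every such tiling has an encoding. It remains to express each (G$_j$), on $j$-regular words, by an anchored sentence with prefix $\pi$. By induction on $j$, these sentences then enforce all the conditions.

\emph{Guards.} We represent a unit by its first position and use three guards:
\begin{align*}
\mathit{child}_j(x,z):\quad & x\le z,\ z\text{ starts a $(j-1)$-unit, and }\A w\,(x\le w\le z\to\col_j(w)=\col_j(x));\\
\mathit{end}(x,x'):\quad & x\le x',\ x'\text{ ends a $1$-unit, and }\A w\,(x\le w\le x'\to\col_1(w)=\col_1(x));\\
\mathit{next}_j(x,z):\quad & x\le z,\ z\text{ starts a $(j-1)$-unit, }\col_j(z)=\col_j(x)+1,\\
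& \text{and }\A w\,(x\le w\le z\to\col_j(w)\ne\col_j(x)+2).
\end{align*}
The first selects the children of the $j$-unit that starts at $x$. The second selects the last position of the $1$-unit of $x$. The third selects the children of the $j$-unit after the one that contains $x$.

Write $(\E z:\gamma)\beta$ for $\E z(\gamma\wedge\beta)$, and $(\A z:\gamma)\beta$ for $\A z(\gamma\to\beta)$. Let $\gamma$ be a guard and let $\beta$ have prefix $\tau$. If $\tau$ contains $\A$, then $(\E z:\gamma)\beta$ can be given the prefix $\E\tau$: identify $w$ with a universal variable of $\beta$, using that $\A$ distributes over $\wedge$. Dually, if $\tau$ contains $\E$, then $(\A z:\gamma)\beta$ can be given the prefix $\A\tau$. In short, a guard is free whenever a quantifier of the opposite kind follows.

\emph{Tests.} For $j<h$, a \emph{$j$-test} is a formula $e(x,y)$ that says, on $j$-regular words, that the $j$-units starting at $x$ and $y$ have the same value. Equality of addresses is a quantifier-free $0$-test. If $e$ is a $(j-1)$-test, then both of the following are $j$-tests:
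\begin{align}
&(\A z:\mathit{child}_j(x,z))\ (\E z':\mathit{child}_j(y,z'))\ \bigl(\cur_{j-1}(z)=\cur_{j-1}(z')\ \wedge\ e(z,z')\bigr),\label{eqE}\\
&(\A z:\mathit{child}_j(x,z))\ (\A z':\mathit{child}_j(y,z'))\ \bigl(\cur_{j-1}(z)=\cur_{j-1}(z')\ \vee\ \neg e(z,z')\bigr).\label{eqA}
\end{align}
Indeed, for every child of one unit, the other unit has exactly one child of the same value.

The same formulas express (G$_j$) on $j$-regular words, also for $j=h$, after three changes. Replace the guard of $z$ by the quantifier-free statement that $z$ starts a $(j-1)$-unit outside the last $j$-unit. Replace the guard of $z'$ by $\mathit{next}_j(z,z')$. Replace $\cur_{j-1}(z)$ by $\nxt_{j-1}(z)$. The prefix does not grow.

For $j=1$, the guards need one extra variable, so \eqref{eqE} has prefix $\A\E\A$ and \eqref{eqA} has prefix $\A\A\E$. We obtain two more $1$-tests by allowing \emph{end pointers}, that is, further free variables $x'$ and $y'$ that are assumed to be the last positions of the two units. Replacing the guard of $z'$ in \eqref{eqE} by $y\le z'\le y'$ gives the prefix $\A\E$, with one end pointer. Replacing both guards in \eqref{eqA} in this way gives the prefix $\A\A$, with two end pointers. When such a test is used for $j=2$, we bind its end pointers right after $z$ and $z'$ with the guard $\mathit{end}$, existentially in \eqref{eqE} and universally in \eqref{eqA}. End pointers are unique, so the meaning is as before.

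\emph{Prefixes.} Let $j\ge2$, and let $e$ have $d$ end pointers and a prefix $\tau$ that starts with $\A$. Then all guards are free, so \eqref{eqE} has prefix $\A\E^{1+d}\tau$ and \eqref{eqA} has prefix $\A\A^{1+d}\overline\tau$. From our four $1$-tests, \eqref{eqE} yields
\[
\A\cdot\E\A\A\E,\qquad\A\cdot\E\A\E\A,\qquad\A\cdot\E\E\A\E,\qquad\A\cdot\E\E\E\A\A,
\]
and \eqref{eqA} yields $\A$ followed by the four duals. These are exactly the prefixes in $\A K_2$. For $j\ge3$, a test with prefix $\A\kappa'$ yields the prefixes $\A\cdot\E\A\kappa'$ and $\A\cdot\A\E\overline{\kappa'}$. By induction, (G$_j$) can be expressed with every prefix in $\A K_j$, and hence with prefix $\pi$.

In all guards and tests, the first argument occurs in order atoms only on the left of $\le$. So the sentences for (G$_j$) are anchored, and Lemma~\ref{lemConj} completes the reduction.
\end{proof}

The reductions also show that the automata of Section~\ref{secUpper} are optimal in the height of the tower.

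\begin{corollary}
Let $X$ have height $h$ with $1\le h<\infty$. Every sentence of size $n$ with a prefix in $X$ has an equivalent NFA with $\exp_{h+1}(\poly(n))$ states. Some such sentences of size $\poly(m)$ require $\exp_{h+1}(m)$ states.
\end{corollary}
\begin{proof}
The first claim was shown in Section~\ref{secUpper}. For the second, use tiles that force the rows to count in binary from all zeros to all ones. The resulting sentence is satisfiable, and its models have length at least $2^{\exp_h(m)}$.
\end{proof}

\section{Prefixes of Height Zero}\label{secZero}

We now prove Theorem~\ref{thmPrefix}(b). The lower bounds in this section do not need the order, and they follow the classical arguments for monadic logic~\cite{BGG97}. The upper bounds for $\E^*\A\E^*$ have to take the order into account.

\begin{lemma}\label{lemBS}
Let $X\subseteq\E^*\A^*$ be as in Theorem~\ref{thmPrefix}. Then $\Sat(X)$ is $\Sigma_2^p$-complete if $\E\E\A^*\subseteq X$, and \textup{NP}-complete otherwise.
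\end{lemma}
\begin{proof}
A model can be restricted to the existential witnesses, or to one position if there are none. Guessing this word and checking all assignments of the universal variables is a $\Sigma_2^p$ procedure. If $\E\E\A^k\notin X$ for some $k$, then every prefix in $X$ has at most one $\E$ or fewer than $k$ symbols $\A$, and there are only polynomially many assignments.

One variable suffices to express propositional satisfiability. A quantified Boolean formula $\E\bar p\,\A\bar q\,\beta$ becomes $\E x\E x'\A\bar y\,(x\ne x'\wedge\beta')$, where $\beta'$ replaces $p_i$ by $P_i(x)$ and $q_i$ by $y_i=x$.
\end{proof}

\begin{lemma}\label{lemAck}
$\Sat(\E^*\A\E^*)$ is in \cc{ExpTime}, and $\Sat(\{\A\E\E\})$ is \cc{ExpTime}-hard. $\Sat(\E^*\A\E)$ is in \cc{PSpace}, and $\Sat(\{\A\E\})$ is \cc{PSpace}-hard.
\end{lemma}
\begin{proof}
For hardness, take an alternating polynomial-space machine with binary branching and a clock, so that all computations halt. Labels are configurations. The sentence $\A x\E y\E y'$ says that $x$ is not rejecting; that $y$ is the initial configuration if $x$ is accepting; that $y$ is a successor if $x$ is existential; and that $y,y'$ are the two successors if $x$ is universal. By induction on the remaining time, every configuration in a model leads to acceptance. One with maximal clock value is accepting, so the initial configuration occurs. Conversely, an accepting computation tree gives a model. For a deterministic machine, $y'$ is not needed.

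For membership, consider $\E\bar x\,\A x\,\E y_1\cdots\E y_k\,\theta$ with $k\ge1$. We try all choices of the labels and the relative order of $\bar x$, and call these positions \emph{constants}. They divide a word into gaps. The \emph{kind} of any other position consists of its gap and its label. A \emph{witness} for a constant or a kind $s$ is a word that consists of the constants and the values of $x,y_1,\dots,y_k$, satisfies $\theta$, and has $x$ equal to that constant or of kind $s$. There are exponentially many kinds and witnesses.

For a set $S$ of kinds, an \emph{$S$-witness} uses only kinds from $S$. Let $\Left(S)$ be the least subset of $S$ that contains $s\in S$ whenever $s$ has an $S$-witness in which all positions strictly left of $x$, within the gap of $x$, have kinds in $\Left(S)$. Define $\Right(S)$ symmetrically. The map $S\mapsto\Left(S)\cap\Right(S)$ is monotone, so its greatest fixed point $S^*$ can be computed in exponential time. We claim that a model with the chosen constants exists if and only if every constant has an $S^*$-witness, and there is a constant or $S^*\ne\emptyset$.

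Let $S$ be the set of kinds in a model. Induction on leftmost occurrences gives $\Left(S)=S$, and symmetrically $\Right(S)=S$. So $S\subseteq S^*$, and the condition holds. Conversely, assume the condition. For each gap, list its kinds in $S^*$ as $s_1,\dots,s_q$ in the order in which they enter $\Left(S^*)$, and let
\[
u=(s_1)^k(s_1s_2)^k\cdots(s_1\cdots s_q)^k.
\]
Let $v$ be the mirror image of the analogous word for $\Right(S^*)$, and fill the gap with $uv$. Both $u$ and $v$ contain every sequence of at most $k$ kinds from $s_1,\dots,s_q$ as a subsequence. Moreover, each occurrence of $s_j$ in $u$ is preceded by $(s_1\cdots s_{j-1})^k$. Hence the witness that puts $s_j$ into $\Left(S^*)$ can be embedded with $x$ at this occurrence. The positions of $v$ are treated symmetrically, and the witnesses of the constants embed as well. This proves the claim.

Now let $k=1$. A witness for a kind $s$ is either \emph{final}, if $y_1$ is $x$ or a constant, or a \emph{step} from $s$ to the kind of $y_1$, which goes to the left or to the right. Call $s$ \emph{live} if some sequence of steps from $s$ ends in a kind with a final witness, or ends with a closed sequence of steps that uses both directions. This can be tested in polynomial space. We claim that a model exists if and only if every constant has a witness in which $y_1$ is a constant or of a live kind, and there is a constant or a live kind.

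In a model, repeatedly passing from $x$ to a chosen $y_1$ ends in a constant, a fixed point, or a longer cycle of positions. Such a cycle moves in both directions, so all occurring kinds are live. Conversely, take the finitely many sequences of steps that the condition provides. Create a fresh position for each kind occurrence on them, identifying the two ends of each closed sequence. Each step requires one position to precede another. These requirements are acyclic, since closed sequences use both directions, and they agree with the order of the gaps. Ordering each gap by a linear extension gives a model.
\end{proof}

Since a set of height $0$ is contained in $\E^*\A^*\cup\E^*\A\E^*$, Lemmas~\ref{lemBS} and~\ref{lemAck} prove Theorem~\ref{thmPrefix}(b).

\section{Universality, Inclusion, and Equivalence in the Straubing-Th\'erien Hierarchy}\label{secLevels}

In this section, sentences speak about words over an explicitly listed alphabet $\Sigma$, using an atom $a(x)$ for each letter $a$. Inclusion asks whether every model of one sentence satisfies another, and equivalence asks whether two sentences have the same models.

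\begin{theorem}\label{thmLevels}
Let $k\ge2$. The universality, inclusion, and equivalence problems for $\Sigma_k$ sentences are
\begin{enumerate}[(a)]
\item $k$-\cc{ExpSpace}-complete if the alphabet is part of the input;
\item \textup{co}\cc{NExpTime}-complete if $k=2$ and the alphabet has two letters;
\item $(k-1)$-\cc{ExpSpace}-complete for every fixed alphabet with at least two letters in all other cases.
\end{enumerate}
\end{theorem}

It suffices to prove the upper bounds for inclusion, and the lower bounds for satisfiability of $\Pi_k$ sentences, the complement of universality. We begin with two lemmas for the upper bounds. The first uses the shortest representatives of Brzozowski and Fich~\cite{BF80} in the same way as~\cite{KMT17}.

\begin{lemma}\label{lemFixed}
Over a fixed alphabet, $\Sigma_1$ formulas have cost $1$, and every $\Sigma_2$ sentence of size $n$ is equivalent to a poNFA with $2^{\poly(n)}$ states and depth $\poly(n)$.
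\end{lemma}
\begin{proof}
Consider the deterministic automaton that stores a subsequence $s$ of its marked input. It appends every marked letter to $s$, and stops if a mark is repeated. It appends an unmarked letter $a$ only if $\sub_n(s'a)\ne\sub_n(s')$, where $s'$ is the longest unmarked suffix of $s$. Then $s$ has the same subsequences of length at most $n$ as the input, and so satisfies the same $\Sigma_1$ and $\Pi_1$ formulas with at most $n$ variables. By Lemma~\ref{lemChain}, $s$ has polynomial length. This gives cost $1$. Every transition is a self-loop or makes $s$ longer. Guessing the marks of the outer block therefore turns this automaton into the required poNFA.
\end{proof}

The special role of two letters in the hierarchy was noticed by Gla{\ss}er and Schmitz~\cite{GS01}. Here it takes the following form.

\begin{lemma}\label{lemBinary}
Let $\mathcal A$ and $\mathcal B$ be poNFAs over $\{0,1\}$ with at most $N$ states and depth at most $d\ge1$. If $L(\mathcal A)\setminus L(\mathcal B)$ is nonempty, then it contains a word of length at most $N^2\cdot2^{O(d^2)}$.
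\end{lemma}
\begin{proof}
Let $w$ be a shortest such word. A path labeled $a^{d+1}$ uses a self-loop, so $a^{d+1}$ and $a^{d+2}$ connect the same pairs of states in both automata. Hence $w$ has no factor $a^{d+2}$. Call a state of $\mathcal B$ \emph{full} if it has self-loops under both letters. A path of $\mathcal B$ that reads a factor of $w$ and meets no full state has length at most $\ell=d+(d+1)^2$.

For a prefix $u$ of $w$, let $S(u)$ be the set of states that $\mathcal B$ reaches, and let $F(u)$ be the set of full states in $S(u)$. The sets $F(u)$ grow with $u$ and take at most $N+1$ values. Suppose that $u=vs$ with $|s|=\ell+1$ and $F(v)=F(u)$. Every path for $u$ meets a full state while reading $s$. This state is in $F(v)$, so the path could have stayed there from the beginning of $s$. Thus $S(u)$ is the set of states reached from $F(u)$ by $s$. It follows that $S(u)$ takes at most $(N+1)(\ell+1+2^{\ell+1})$ values.

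Fix an accepting path of $\mathcal A$ on $w$. By minimality, distinct prefixes $u$ differ in the state on this path or in $S(u)$. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLevels}]
\emph{Upper bounds.} Letters can be coded by predicates. So $\Sigma_1$ formulas have cost $2$ in general, and they have cost $1$ over a fixed alphabet by Lemma~\ref{lemFixed}. By Corollary~\ref{corStep}, $\Sigma_k$ sentences have cost $k+1$ and $k$, respectively. The same holds for $\varphi\wedge\neg\psi$ with $\varphi,\psi\in\Sigma_k$, which gives the upper bounds in (a) and (c). For (b), Lemmas~\ref{lemFixed} and~\ref{lemBinary} show that a counterexample to inclusion can be chosen of exponential length. Both sentences can be evaluated on it in exponential time.

\emph{Fixed alphabets and $k\ge3$.} For $j\ge2$, the set $\A K_j$ contains a prefix with $j$ blocks: start with $\A\A\A\A\E\E$ and pass from $\tau$ to $\A\A\overline\tau$. By Lemma~\ref{lemHard}, satisfiability of $\Pi_{k-1}$ sentences with predicates is $(k-1)$-\cc{ExpSpace}-hard. Following~\cite{KMT17}, represent a label $b_1\cdots b_l$ by the \emph{code word} $001b_11b_21\cdots b_l1$. In a concatenation of code words, $00$ occurs only where a code word starts.

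A $\Pi_1$ formula $\mathit{code}(\bar x)$ says that $\bar x$ are consecutive positions that spell a code word. Replace each variable of the given sentence by a tuple guarded by $\mathit{code}$. Compare tuples by their first components, and read the predicates off their letters. Each guard is absorbed by the next block, so only the innermost guards add a block. Finally, add the $\Sigma_2$ conjunct $\E\bar x\,\mathit{code}(\bar x)$. The result is a $\Pi_k$ sentence. The occurrences of code words in any of its models form a model of the given sentence, and the encoding of any model of the given sentence satisfies it.

\emph{Fixed alphabets and $k=2$.} A \emph{window} is a tuple of consecutive positions. A $\Pi_2$ sentence can forbid all windows of a given length that satisfy a Boolean formula, either anywhere, at the start, or at the end of the word. With polynomially many such bans, it can say that the word is a concatenation of code words whose labels satisfy a local condition. Namely, the word starts with an admissible code word, and each code word is either followed by an admissible successor or is an admissible last code word and ends the word.

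For (b), let the labels consist of a row number, a column number, and a tile. The local condition makes them enumerate a $2^m\times2^m$ square and checks the borders. A $\Pi_2$ sentence can also forbid pairs of windows, and we forbid those that code neighboring cells violating $H$ or $V$. This proves \cc{NExpTime}-hardness of satisfiability.

With a third letter $\#$, we encode tilings of width $2^m$. Labels now consist of a column number, a tile, and flags for the first and last row. Each code word is extended by a leading letter, which is $\#$ in column $0$ and $1$ otherwise. The local condition checks the column numbers, the flags, $H$, and the borders. Two code words starting at $x<y$ are vertical neighbors if and only if they have the same column and exactly one $\#$ lies in $(x,y]$. This is a $\Sigma_2$ property, so a $\Pi_2$ sentence can forbid violations of $V$. This proves \cc{ExpSpace}-hardness.

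\emph{Arbitrary alphabets.} We use the encoding of Lemma~\ref{lemHard} with $h=k$. Only the addresses prevent us from listing all labels as letters. We replace the address of a position $p$ by the number $\tr(p)\in\{0,\dots,m\}$ of its trailing ones, which leaves polynomially many labels. In place of the address condition of (L1), we require that exactly the positions with $\tr=m$ end a $1$-unit. We also require, for each $i<m$, that the positions with $\tr\ge i$ alternate between $\tr=i$ and $\tr>i$, starting with $\tr=i$. These conditions are in $\Pi_2$, as is the remaining local condition. By downward induction on $i$, they force each $1$-unit to carry the values of $\tr$ for the addresses $0,\dots,2^m-1$.

Addresses can be recovered without quantifier alternation. Let $z$ lie in the $1$-unit $[x,x']$. A \emph{locator} of $z$ is a tuple $p_0,\dots,p_{m-1}$ in $[x,x']$ such that $\tr(p_i)=i$ and
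\[
p_l<p_i\ \leftrightarrow\ p_l<z\qquad\text{for all }l>i.
\]
By downward induction on $i$, these conditions confine $p_i$ to the positions whose addresses agree with that of $z$ in all bits above bit $i$. Exactly one of these positions has $\tr=i$, namely the last one whose bit $i$ is $0$. So the locator is unique, and bit $i$ of the address of $z$ is $1$ if and only if $p_i<z$.

In the $1$-test with two end pointers, we now quantify universally over locators of $z$ and $z'$ and compare addresses through them. The test remains a $\Pi_1$ formula. Repeated use of \eqref{eqA} expresses (G$_j$) in $\Pi_j$ for $2\le j\le k$. For (G$_1$), we quantify universally over the first and last positions of two consecutive $1$-units, which is a $\Pi_1$ guard, and apply the same test with $\nxt_0$ on the first unit. This is a $\Pi_2$ sentence. The conjunction of all conditions is a $\Pi_k$ sentence that is satisfiable if and only if there is a tiling of width $\exp_k(m)$.
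\end{proof}

\section{Conclusion}

We have determined the complexity of satisfiability, and hence of universality, for every prefix class of first-order logic on finite words. Above four low classes, every case is complete for an iterated exponential space class, and the number of exponentials is the height of the prefix. One exponential pays for a block together with the next quantifier. An alternation therefore costs a full exponential when the blocks are long, but only half an exponential when they are single quantifiers. The quantifier rank behaves like the latter case.

For the Straubing-Th\'erien hierarchy, we obtained the exact complexity of universality, inclusion, and equivalence of sentences on every half level from $\frac32$ on, over every non-unary alphabet. A growing alphabet costs one more exponential than a fixed alphabet with at least three letters. Two letters differ from three only on level $\frac32$, the level of partially ordered NFAs.

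We have not treated signatures with the successor relation, infinite words, or trees. Lemma~\ref{lemBimachine} uses little about words, whereas Lemma~\ref{lemThree} and the results for height zero depend on the linear order. We therefore expect the halving of the tower to carry over to these settings, with a different set in the place of $K_2$ in some of them.

\end{document}
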